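\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}
\newtheorem{prob}[theor]{Problem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tD}{{}^3\!D_4}
\newcommand{\tE}{{}^2\!E_6}
\newcommand{\eps}{\epsilon}

\title[Irreducible restrictions for exceptional groups]{Irreducible Restrictions of Cross Characteristic Representations of Exceptional Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be $\tD(q)$, or $F_4(q)$ with $q$ odd, or one of $E_6(q)$, $\tE(q)$, $E_7(q)$, $E_8(q)$ with $q>2$. For every irreducible representation of $G$ in characteristic prime to $q$, we find all irreducible subgroups of its normalizer. Apart from those containing $G$, there are exactly two families.
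\end{abstract}

\maketitle

\section{Introduction}

The description of finite primitive permutation groups rests on knowing the maximal subgroups of the classical groups. By Aschbacher's theorem \cite{A}, a main difficulty is to decide when one irreducible almost quasisimple group lies in another. This leads to the following question.

\begin{prob}\label{prob}
Let $\FF$ be algebraically closed of characteristic $\ell\ge0$, and let $\Gamma$ be a finite group with $\Gamma/Z(\Gamma)$ almost simple. Which irreducible $\FF\Gamma$-modules stay irreducible over which proper subgroups?
\end{prob}

We consider groups of Lie type in characteristic $p\ne\ell$. For classical groups, Seitz \cite{Se} restricted the possible subgroups of Lie type, and there are solutions for linear groups \cite{KT} and for $Sp_6(2^a)$ \cite{SF}. Among exceptional groups, $G_2(q)$, ${}^2\!B_2(q)$ and ${}^2\!G_2(q)$ were treated by Nguyen \cite{N}, and ${}^2\!F_4(q)$ by Himstedt, Nguyen and Tiep \cite{HNT}. Nguyen and Tiep \cite{NT} showed that the simple group $\tD(q)$ has no irreducible restrictions, the complex case being due to Saxl. Tiep \cite{T} handled long-root parabolic subgroups. We know of no solution for exceptional groups of twisted rank at least $4$.

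Our main result extends the theorem of \cite{NT} to these groups and allows outer automorphisms. We identify a group with its image in $GL(V)$.

\begin{theor}\label{main}
Let $G$ be the simply connected group $\tD(q)$, or $F_4(q)$ with $q$ odd, or $E_6(q)$, $\tE(q)$, $E_7(q)$, $E_8(q)$ with $q>2$. Let $V$ be a nontrivial irreducible $\FF G$-module, $\ell\nmid q$, and let $H\le N_{GL(V)}(G)$ not contain $G$. Then $H$ is irreducible on $V$ if and only if one of the following holds.

{\rm(i)} $G=F_4(q)$, $V$ is the nontrivial composition factor of the reduction modulo $\ell$ of the character of degree $q^8+q^4+1$, and the subgroup $\tD(q)$ of $G$ is, up to conjugacy, normal in $H$.

{\rm(ii)} $G=E_6(q)$, $V$ is a composition factor of the reduction modulo $\ell$ of a cuspidal unipotent character, $P_1'\unlhd H$ for a parabolic subgroup $P_1$ of type $D_5$, and $H$ is transitive on the simple summands of the multiplicity-free module $V|_{P_1'}$.

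In {\rm(ii)}, the full normalizer of $P_1$ is always irreducible, and so is $P_1$ itself if $q\not\equiv1\pmod 3$.
\end{theor}

Thus $\tD(q)$, and $\tE(q)$, $E_7(q)$, $E_8(q)$ with $q>2$, have no exceptions. The theorem applies to Problem \ref{prob} by Clifford theory: if a subgroup of $\Gamma$ is irreducible, then its stabilizer of a simple $\Gamma^{(\infty)}$-constituent $V$ induces an irreducible subgroup of $N_{GL(V)}(G)$. We do not settle $F_4(2^f)$, $E_6(2)$, $\tE(2)$, $E_7(2)$ or $E_8(2)$. These are now the only simple exceptional groups left.

The use of Heisenberg subgroups goes back to \cite{LaS,Se}. Taking fixed points of a Lagrangian subgroup is the device applied to $\tD(\sqrt q)$ in \cite{NT}. The arguments with small representations are modelled on \cite{KS,Sa}. Case (i) is a finite analogue of the shared orbit pair $(D_4,F_4)$ of \cite{BK}, and we claim no priority for the existence of the complex examples.

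\section{Basic Reduction}

Let $G,V$ be as in Theorem \ref{main}, $q=p^f$ and $S=G/Z(G)$. We write $E_6^+=E_6$ and $E_6^-=\tE$. A subgroup $M\le\Aut(S)$ is called \emph{irreducible} if it fixes $V$ up to isomorphism and its preimage in $GL(V)$ is irreducible. A linear character $\chi$ of a $p$-subgroup \emph{occurs} if its eigenspace $V_\chi$ is nonzero. Characters of $\FF_q$-spaces are identified with linear forms.

We start with known facts.

\begin{lemma}\label{known}
Let $M$ be irreducible.

{\rm(i)} $\dim V\le|M|^{1/2}$, and $\dim V\le|M:M_1|\dim V_1$ if $V_1\ne0$ is stable under $M_1\le M$.

{\rm(ii)} If $M$ normalizes $K\le G$, then $V|_K$ is a direct sum of $k$ conjugate simple modules. If $K$ maps into $M$, then $k\le|M:KC|$ for any cyclic $C\le M$ centralizing $K$.

{\rm(iii)} \cite{Se} If $\mathbf K$ is connected reductive over $\FF_q$ of semisimple rank $r$, then simple $\FF\mathbf K(q)$-modules have dimension at most $|\mathbf K'(q)|_{p'}/(q-1)^r$.

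{\rm(iv)} \cite{HL,Hi} The Harish-Chandra restriction of a simple module depends only on the Levi subgroup. Its simple submodules and quotients lie in the Harish-Chandra series of that module.

{\rm(v)} \cite{LaS,MMT} $\dim V\ge d$, where $d$ is $q^5-q^3+q-1$, $q^8+q^4-2$, $q^{11}-q^9$, $q^{17}-q^{15}$, $q^{29}-q^{27}$ for $\tD$, $F_4$, $E_6^\eps$, $E_7$, $E_8$, respectively.
\end{lemma}

\subsection*{Two parabolic subgroups}
Fix a Borel subgroup $B=UT$. Let $Z$ be the highest root subgroup and $P=N_G(Z)=QL$, with $|Q|=q^{1+2n}$. For $\tD(q)$ we have $n=4$ and $L'=SL_2(q^3)$. Let $\alpha$ be the simple root outside $L$, let $\nu$ be the corresponding Weyl element, and put $Y=Z^\nu$. An elementary abelian group of order $q^2$, resp. $q^3$, which is a union of long root subgroups is a \emph{line}, resp. a \emph{plane}. Thus $ZY$ is a line.

Suppose $G\ne\tD(q)$. Two orthogonal long root subgroups lie in a unique conjugate of an orthogonal $m$-space $A=Z\times A_0\times X$. Here $A_0\le Q$, and $X\le L'$ is a long root subgroup. The normalizer $P_*=U_*L_*$ of $A$ is parabolic, with $|U_*/A|=q^{2e}$. The stabilizer in $L_*$ of a nonsingular character of $A$ has a normal subgroup $\Sigma$ as follows.
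\[
\begin{array}{c|ccccc}
G&L'&n&m&e&\Sigma\\\hline
F_4&Sp_6&7&7&4&\Spin_6^\pm\\
E_6^\eps&SL_6^\eps&10&8&8&\Spin_7\\
E_7&\Spin_{12}^+&16&10&16&\Spin_9\\
E_8&E_7&28&14&32&\Spin_{13}
\end{array}
\]
Except in $F_4$, the nonsingular characters form a single $L_*$-orbit.

For $1\ne\psi\in\operatorname{Irr}(Z)$ and for nonsingular $\chi\in\operatorname{Irr}(A)$ we have
\[
V_\psi=E_\psi\otimes W_\psi,\qquad V_\chi=E_\chi\otimes W_\chi .
\]
Here $E_\psi$, $E_\chi$ are the Heisenberg--Weil modules of $QL'$, $U_*\Sigma$, of dimensions $q^n$, $q^e$, and $W_\psi$, $W_\chi$ are modules for $L'$, $\Sigma$. Put $w=\dim W_\chi$. Call a subgroup $\Lambda$ of $Q$ or $U_*$ \emph{Lagrangian} if it maps onto a maximal isotropic subgroup and meets $Z$ or $A$ inside the kernel of the character. Then $E^\Lambda$ is one-dimensional, so $V_\psi^\Lambda\cong W_\psi$, resp. $V_\chi^\Lambda\cong W_\chi$, for any perfect group normalizing $\Lambda$. For odd $q$, the normalizer acts on $E^\Lambda$ by the quadratic character of the determinant \cite{Ge}.

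We have $Q/Z=X_\alpha\oplus J_1\oplus J_2\oplus Y$ and $R:=O_p(N_G(ZY))=ZYJ_2J_1J_0$, with $J_0\le L'$. Each $J_i$ is a copy of a cubic Jordan algebra; for $F_4$ it is the space of symmetric $3\times3$ matrices. Let $L_0$ be generated by the simple root subgroups $SL_2$ orthogonal to $\alpha$. We write characters of $Q/Z$ as $(t,a,b,y)$. They have a \emph{rank} at most $4$, with the following standard properties, up to signs (see \cite{Ig,R}).
\begin{itemize}
\item Every nontrivial character is $L$-conjugate to some $(1,0,c,y)$, with $c$ diagonal if $G$ is split.
\item Rank one is the orbit of $(1,0,0,0)$, and for $t=1$ consists of the $(1,a,a^\#,\det a)$. The rank is at least $2$ if and only if the restriction to some conjugate of $A_0$ is nonsingular.
\item For $F_4$, $(1,0,c,y)$ has rank at most $2$ if and only if $y=0$ and $\operatorname{rk}c\le1$. There are two orbits of rank $2$, represented by $(0,a,0,0)$ with $a$ split or nonsplit of rank $2$. The characters of rank at least $3$ are the conjugates of the $(t,0,b,0)$ with $\det b\ne0$.
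\end{itemize}
Since $YJ_2$ is Lagrangian, we get an isomorphism of $J_0L_0$-modules
\begin{equation}\label{FJ}
W_\psi\cong V_\psi^{YJ_2}=\bigoplus_{c,y}V_{(1,0,c,y)} .
\end{equation}
The summands are eigenspaces of $Q^\nu/Y$, and $c$, $y$ are the characters of $J_0$, $X_{-\alpha}$.

\begin{lemma}\label{normal}
An irreducible $M$ normalizes none of the following:
{\rm(i)} a noncentral subgroup of prime order $r\ne p$ in $L$;
{\rm(ii)} a long root $SL_2(q)$;
{\rm(iii)} the centre of $\Spin_8(q)<F_4(q)$.
\end{lemma}

\begin{proof}
A nontrivial $M$-invariant subgroup acting nontrivially has no fixed vectors.

(i) The nontrivial characters of $ZY$ are conjugate, so $Y$ acts nontrivially on $V^Z$. As $L$ acts irreducibly on $Q/Z$ with kernel $Z(G)$, the given subgroup moves some occurring character of $Q/Z$. So it has a free summand on $V$.

(ii) For odd $q$ apply (i). For even $q$, embed the group in $SL_3(q)$ and decompose $V$ under the radical $q^2$. This gives a summand induced from a character of a Sylow $2$-subgroup of $SL_2(q)$. If the character is trivial, there is a fixed vector. Otherwise the summand is the Gelfand--Graev module. That module is either not semisimple or has constituents of degrees $q$ and $q-1$, against Lemma \ref{known}(ii).

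(iii) This four-group lies in $L_0=SL_3(q)$ and has a regular orbit on $J_2$. Since $E_\psi$ is the permutation module of $L_0$ on $YJ_2$, there is a free summand.
\end{proof}

\subsection*{Minimal modules}
For the rest of this section, $G\ne\tD(q)$. Call $V$ \emph{minimal} if all occurring characters of $Q/Z$ have rank at most $1$. A nonsingular character of $A$ is trivial on some long root subgroup. Hence $V$ is non-minimal if and only if such a character occurs.

\begin{lemma}\label{lower}
If a nonsingular $\chi$ occurs, then $\dim V\ge\kappa q^{m+e}w$. Here $\kappa=0.32$ for $F_4$, $\kappa=0.96$ for $E_7$, and $\kappa=(1-q^{-1})(1-q^{-4})$ otherwise.
\end{lemma}

\begin{proof}
Count the conjugates of $\chi$. For $E_7$ we also count the $(q^5-1)(q^4+1)$ nontrivial singular characters. Let $m_1$, $m_2$ be the multiplicities of singular and nonsingular characters. The group $X$ centralizes $C_Q(A_0)$, so acts by scalars on $E_\psi^{A_0}$. It acts trivially there, because $T\cap L'$ is transitive on $X\setminus1$. Therefore $m_1:m_2=\dim W_\psi^X:\dim(W_\psi)_\lambda$ for $1\ne\lambda\in\operatorname{Irr}(X)$. As $X$ lies in a plane of $L'$, this ratio is at least $1-q^{-2}$, and the bound follows.
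\end{proof}

\begin{propo}\label{minimal}
There is a unique minimal module $V$. It is the nontrivial composition factor of the reduction of the smallest nontrivial complex character. Moreover $V^U\ne0$, and $\dim V_\chi=1$ for $\chi$ of rank one.

If $G\ne F_4(q)$, then $V$ extends to $\Aut(S)$, and $N_{\Aut(S)}(Z)\cap N_{\Aut(S)}(Z^-)$ permutes suitable vectors $v_\chi$ spanning these lines. Here $Z^-$ is the root subgroup opposite to $Z$.
\end{propo}

\begin{proof}
Let $V$ be minimal. By \eqref{FJ}, $J_0$, and hence $L'$, is trivial on $W_\psi$. So $L_0$ and its normal closure $J_0L_0$ are trivial on $V_\chi$ for $\chi=(t,0,0,0)$, $t\ne0$.

We claim that an occurring linear character of $U$ cannot be supported on two orthogonal long simple roots, on two adjacent ones, or on a short one. In the first and third cases, these roots lie in a conjugate of $A$. Each remaining hyperbolic pair of roots of that conjugate contains a positive nonsimple root. So a nonsingular character would occur. In the second case, Lemma \ref{known}(iv) lets us assume that the roots are $\alpha$ and its neighbour $\alpha'$. But $X_{\alpha'}\le J_0$.

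The Harish-Chandra restriction to $SL_3(q)=\langle X_{\pm\alpha},X_{\pm\alpha'}\rangle$ is thus nontrivial and has no nondegenerate character. Cuspidal simple $SL_3(q)$-modules have one. So do the modules induced from cuspidal $GL_2(q)$-modules, and these are simple. Hence $V^U\ne0$. Now $V$ is determined by the simple module $V^U$ of the algebra generated by $T$ and the standard operators $T_\gamma$. The characters $\lambda$ of $T$ on $V^U$ form an orbit of the Weyl group.

Short simple subgroups $SL_2$ fix $V^U$. So for some $\lambda$ and some long simple root $\gamma$, the corresponding $SL_2$ moves a $\lambda$-vector. Whenever this happens, $\lambda|_{\ker\gamma}$ is conjugate to the character $\delta$ of $T\cap L'$ on $E_\psi^{YJ_2}$. For even $q$, $\delta$ is real of odd order, so trivial. For odd $q$, a long coroot of $L'$ has determinant $t^{\pm(m-2)}$ or $1$ on $YJ_2$. So $\delta=1$ in types $E$, while for $F_4$ it is quadratic on the long coroots of $L'$.

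In types $E$ we get $\lambda=\mu\circ\gamma$. If $\mu\ne1$, the same argument applies to a long simple neighbour $\gamma'$. Then $\lambda$ is trivial on $\ker\gamma'$, where $\gamma$ is surjective. Hence $\lambda=1$.

For $F_4$, $\lambda$ is trivial on all short coroots, so $\lambda^2=1$, and $\lambda=1$ if $\ell=2$. If $\ell\ne2$, all three nontrivial such characters occur. Take the one that is trivial on the coroot of $\alpha'$. It is trivial on the long coroots orthogonal to $\alpha'$, so its eigenvectors $v$ are fixed by $L'$. Then $v$, $T_\alpha v$, $T_{\alpha'}T_\alpha v$ form a basis of $V^U$, on which the action is forced.

Suppose $\lambda=1$, and put $y_\gamma=q-T_\gamma$ for long $\gamma$. If the alternating element of a standard parabolic subalgebra is nonzero on $V^B$, then the Steinberg module of the Levi subgroup embeds in $V$. Indeed, that element spans the $U$-fixed points of the Steinberg module. So the claim gives $y_\beta y_\gamma=0$ for orthogonal roots, and $y_\beta y_\gamma y_\beta=qy_\beta$ for adjacent ones. The Dynkin diagram is a tree. Therefore $\iota=q^{-1}y_\alpha y_{\alpha'}$ is an idempotent with $\iota\mathcal H\iota=\FF\iota$, where $\mathcal H$ is the algebra with these relations. Also $\iota V^B\ne0$. This determines $V^B$, and uniqueness follows.

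The smallest complex character has degree below $1.1q^{n+1}$ \cite{Lu}. By Lemma \ref{lower}, its nontrivial modular constituents are minimal. The degree also forces $\dim W_\psi=1$.

In types $E$, the stabilizer of $\chi$ in $L$ fixes $V_\chi$, since $\delta=1$. Its stabilizer in $N_{\Aut(S)}(Z)\cap N_{\Aut(S)}(Z^-)$ supplements $S$. Normalizing the action of this group so that it fixes $V_\chi$ gives the extension.
\end{proof}

\begin{theor}[Reduction Theorem]\label{reduction}
Let $M$ be maximal in $SM\le\Aut(S)$, with $S\not\le M$, and suppose that $M$ is irreducible. Then $M$ normalizes a parabolic subgroup or one of the following subgroups $K$.

{\rm(i)} $G=F_4(q)$, and $K=\tD(q)$ or $F_4(\sqrt q)$.

{\rm(ii)} $V$ is non-minimal, and $K$ is $F_4(q)$, $C_4(q)$ ($q$ odd), $D_5^\eps(q)$ or $D_4(q)$ in $E_6^\eps(q)$; or $E_6^\eps(q)$, $A_7^\eps(q)$ or $F_4(q)$ in $E_7(q)$; or $D_8(q)$ in $E_8(q)$.

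{\rm(iii)} $V$ is non-minimal, $q=q_0^2$, and $K$ is $E_6^\pm(q_0)$, $E_7(q_0)$, $E_8(q_0)$ in $E_6(q)$, $E_7(q)$, $E_8(q)$, respectively.
\end{theor}

\begin{proof}
We have $|M|\ge d^2$. By the classification of maximal subgroups (\cite[Theorem 8]{LS}, the tables of \cite{LSS,C}, and \cite[Theorem 1.2]{LSh}), a non-parabolic $M$ is a subfield or twisted subfield subgroup, or has one of these types:
\begin{align*}
F_4:\ &B_4,\ A_1C_3,\ D_4,\ \tD,\ A_2^\pm A_2^\pm,\ A_1G_2\ (q\ge5),\ \tD(2).3\ (q=3);\\
E_6^\eps:\ &A_1A_5^\eps,\ D_5^\eps T_1,\ F_4,\ C_4,\ D_4T_2,\ \tD T_2,\ A_2G_2,\ A_2(q^2)A_2^{-\eps},\ (A_2^\eps)^3,\ A_2^\eps(q^3);\\
E_7:\ &A_1D_6,\ E_6^\pm T_1,\ A_7^\pm,\ A_1F_4,\ A_2^\pm A_5^\pm,\ A_1^3D_4,\ A_1(q^3)\,\tD,\ G_2C_3;\\
E_8:\ &A_1E_7,\ D_8,\ A_8^\pm,\ A_2^\pm E_6^\pm,\ G_2F_4,\ D_4^2,\ \tD^2,\ D_4(q^2),\ \tD(q^2).
\end{align*}

$\bullet$ $G=F_4(q)$. Lemma \ref{normal} removes $B_4$, $A_1C_3$ and $D_4$. For the next two cases, Lemma \ref{known}(iii) bounds $\dim V$ by $2f(q+1)^2(q^3+1)^2/(q-1)^2$ for $A_2^\pm A_2^\pm$, and by $f(q+1)^2(q^6-1)/(q-1)$ for $A_1G_2$. Both bounds are less than $d$.

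For $\tD(2).3$ and for subfields of degree at least $3$, Lemma \ref{lower} shows that $V$ is minimal. In the subfield case $V$ extends to $\Aut(S)$, where $M$ centralizes a field automorphism; this contradicts Schur's lemma. For $\tD(2).3$ we have $6640\le\dim V\le6643$. But $\tD(2)$ has no irreducible Brauer character of such a degree, nor of degree $2214$ \cite{At}.

$\bullet$ Type $E$, with $V$ non-minimal. Compare $|M|^{1/2}$ with Lemma \ref{lower}. Besides (ii) and (iii), only $A_1A_5^\eps$, $A_1D_6$, $A_1E_7$ and $\tD T_2$ remain. They are removed by Lemma \ref{normal}, as $q^2+\eps q+1$ has a prime divisor other than $3$.

$\bullet$ Type $E$, with $V$ minimal. Suppose that $M$ normalizes a subgroup $K$ containing nontrivial elements of $Z$ and $Z^-$. Then $C_{\Aut(S)}(K)$ fixes $\sum v_\chi$ and is normalized by $M$, so it is trivial. This leaves
\[
(A_2^\eps)^3,\ D_4^2,\ \tD^2;\qquad A_2^\eps(q^3),\ D_4(q^2),\ \tD(q^2);\qquad A_7^\pm,\ A_8^\pm,\ D_8.
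\]
In the first three cases, all factors but one fix $\sum v_\chi$. So $\dim V\le108f|K_1|^{1/2}<d$, where $K_1$ is one factor. In the next three, Lemma \ref{known}(iii) gives the bounds $6f(q^3+1)(q^9+1)/(q^3-1)$ and $48fq^{32}/(q^2-1)^4$, again less than $d$.

In the last three cases take $Z\le K$. Some $\chi$ of rank one is trivial on $Q\cap K$. It can be supported on one root outside $K$ or, for $A_8^-$, on the two highest such roots of $Q$, which form an angle of $60^\circ$. Summing the $v_\chi$ over an orbit gives a vector fixed by $N_M(Z)$. So $\dim V$ is at most the number of long root subgroups of $K$. This is below $3q^{13}$, $3q^{15}$, $3q^{25}$, respectively, hence below $d$.
\end{proof}

\section{Restrictions to reductive subgroups}

This section treats the subgroups $K$ of Theorem \ref{reduction}, and then the group $\tD(q)$.

\begin{lemma}\label{graded}
Let a group act by semisimilarities on a nondegenerate orthogonal space of dimension $j\ge5$ and characteristic $p$, with $j$ even if $p=2$. Suppose it has a normal subgroup which is a central quotient of $\Spin_j$ and acts naturally. Then any nonzero module $\bigoplus_\chi D_\chi$ graded by nonsingular vectors has a nonzero submodule of at most half its dimension.
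\end{lemma}

\begin{proof}
Consider pairs $\chi\ne\chi'$ of equal norm, with $\chi'-\chi$ singular if $p$ is odd and nonsingular if $p=2$. For odd $p$, there is a unique Eichler transformation attached to $\langle\chi,\chi'\rangle$ that maps $\chi$ to $\chi'$. Let $g_{\chi,\chi'}$ be its lift of order $p$. For $p=2$, let $g_{\chi,\chi'}$ be the product of the reflections in $\chi+\chi'$ and $\chi$.

These choices are canonical, so $\sum g_{\chi,\chi'}|_{D_\chi}$ is an endomorphism of the module. It is nonzero and has zero diagonal blocks, so it is not scalar. Subtract an eigenvalue and take the kernel or the image.
\end{proof}

\begin{theor}\label{Etype}
Cases {\rm(ii)} and {\rm(iii)} of Theorem \ref{reduction} do not occur.
\end{theor}

\begin{proof}
We postpone $D_4<E_6^\eps$ and $F_4<E_7$. In case (ii), choose $A$ through two orthogonal long root subgroups of $K$, of type $e_1+e_2$, $e_3+e_4$ if $K$ is orthogonal. In case (iii), choose $P_*$ stable under the automorphism defining $K$. Then $P_K=K\cap P_*=U_KL_K$ is parabolic in $K$.

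Let $\Xi$ be the set of nonsingular characters of $A$ that are trivial on $A\cap K$. These are the nonsingular vectors of an orthogonal $j$-space:
\[
\begin{array}{c|ccc|cc|c}
K&F_4&D_5^\eps&C_4&E_6^\eps&A_7^\eps&D_8\\\hline
\text{root system of }L_K&B_3&A_3&A_1C_2&D_4&A_1^2A_3&A_3D_4\\
j&1&2&5&2&6&8
\end{array}
\]
In case (iii), $j=m$ and the field is $\FF_{q_0}$. In every case $|U_KA/A|=q^e$, so $U_K$ is Lagrangian for each $\chi\in\Xi$. Hence
\[
V_\Xi=\bigoplus_{\chi\in\Xi}V_\chi^{U_K}
\]
has dimension $|\Xi|w$. It is stable under $N_M(A)$, which has index $|K:P_K|$ in $M$.

$\bullet$ $j\ge5$. Lemmas \ref{graded} and \ref{lower} give
\[
2\kappa\le\rho:=|K:P_K|\,|\Xi|\,q^{-m-e}.
\]
The order formulas give $\rho<1.2$ for $C_4(q)$, $D_8(q)$, $\tE(q_0)$ and $E_8(q_0)$, whereas $2\kappa>1.3$. They give $\rho<1.82$ for the subgroups of $E_7(q)$, whereas $2\kappa=1.92$. For $E_6(q_0)$ with $q_0>2$ they give $\rho<1.52$, whereas $2\kappa>1.77$.

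For $E_6(2)<E_6(4)$, the bound $\dim V\le|M|^{1/2}$ gives $w<360$. So $\Sigma=Sp_6(4)$ is trivial on $W_\chi$ \cite{LaS}. Then $V_\Xi$ has a $P_K$-fixed vector, and $\dim V\le4|K:P_K|$, against Lemma \ref{lower}.

$\bullet$ $j=1$. The centre of $L_*$ induces all scalars on $A$. So $V_\Xi$ is a sum of copies of $W_\chi$ over $L_K'=\Sigma$. As $L_K/L_K'$ is cyclic, a simple $L_K$-submodule is multiplicity-free over $L_K'$, and so has dimension at most $w$. Since $k\le f$, we get
\[
q^{11}(q-1)(q^4-1)w\le\dim V\le f\,\frac{(q^{12}-1)(q^4+1)}{q-1}\,w .
\]
This is false for $q\ge3$.

$\bullet$ $j=2$. The group $M$ normalizes a cyclic torus $C\ge Z(G)$ of order $q-\eps$ that centralizes $K$. By Lemma \ref{normal}, $q-\eps$ is a power of $z=|Z(G)|$. The group $C/Z(G)$ acts freely on $\Xi$, so $C$ has $(q-\eps)/z$ characters on $V$. These are conjugate under $M$, so their number is at most $2f$.

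Six cases survive. Put $c=|L_K:L_K'Z(L_K)|$. A simple $L_K$-submodule of $V_\Xi$ has dimension at most $cw$, so $\dim V\le kc|K:P_K|w$. Here $k\le|\operatorname{Out}(K/Z(K))|$.
\[
\begin{array}{c|cc|cccc}
K&D_5(4)&D_5^-(8)&\tE(3)&E_6(5)&E_6(9)&E_6(3)\\\hline
kc\le&4&6&4&8&16&8
\end{array}
\]
In the first five cases this contradicts Lemma \ref{lower}.

Let $K=E_6(3)<E_7(3)$, so that $k\le2$. The group $K$ normalizes an abelian unipotent radical $N$ of order $3^{27}$. The proof of Theorem \ref{para} below shows that characters of $N$ of two different ranks occur, one rank being $2$ or $3$. The corresponding summand of $V$ is then a simple $K$-module, induced from $3^{16}{:}\Spin_9(3)$ or from $F_4(3)$.

By \cite[Chapters 6 and 7]{HHM}, a simple module induced from a maximal subgroup of $K$ is induced from a parabolic subgroup, whose radical acts trivially on the inducing module. This excludes $F_4(3)$. In the other case it yields a simple module of the Levi subgroup of type $D_5$, graded by nonsingular vectors. This contradicts Lemma \ref{graded}.

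$\bullet$ The postponed cases. We have $D_4(q)<F_4(q)<E_6^\eps(q)$ and $F_4(q)<E_6(q)<E_7(q)$. The cases $j=1,2$ therefore give a $w$-dimensional subspace stable under $q^{7+8}{:}\Spin_7(q)<F_4(q)$. Hence $\dim V\le12f(q+1)^2(q^4-1)(q^3+1)w$ for $D_4$, and $\dim V\le2fq^{19}w$ for $F_4$. Both bounds contradict Lemma \ref{lower}.
\end{proof}

\begin{theor}\label{F4}
Let $G=F_4(q)$, $q$ odd. If $V$ is minimal, then $\tD(q)$ is irreducible on $V$. Otherwise its normalizer in $\Aut(S)$ contains no irreducible subgroup. The normalizer of $F_4(\sqrt q)$ never contains one.
\end{theor}

\begin{proof}
Subscripts $K$ denote intersections with $K$. We may assume that $K\le M$.

Let $K=F_4(q_0)$ with $q=q_0^2$. The group $Q_K$ is Lagrangian for the $q_0-1$ characters $\psi\ne1$ that are trivial on $Z_K$. These characters are permuted transitively by elements centralizing $L'$. As in the case $j=1$ above, $V^{Q_K}$ has an $L_K$-submodule of dimension at most $\dim W_\psi$. Therefore $(q-1)q^7\le(f/2)(q_0^{12}-1)(q_0^4+1)/(q_0-1)$, which is false.

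Now let $K=\tD(q)$. Each $J_{i,K}$ is a copy of $\FF_{q^3}$. The characters of $J_i$ trivial on it are the symmetric matrices $\langle x\rangle$ with zero diagonal and entries $x,x^q,x^{q^2}$, where $x\in\FF_{q^3}$. We have $\det\langle x\rangle=2N(x)$, with $N$ the norm.

A nontrivial character of $Q/Z$ that is trivial on $Q_K$ is conjugate under $L_K'=SL_2(q^3)$ to some $(0,0,\langle x\rangle,0)$. So if no character of rank at least $3$ occurs, then
\begin{equation}\label{same}
V^{Q_K}=V^Q,\qquad V^{R_K}=V^R.
\end{equation}
For the second equality, consider first the characters of $J_2$, and then those of $J_1$ and $J_0$, which $\nu$ interchanges.

Also $E_\psi=E_K\otimes\omega$, where $E_K$ is the Heisenberg--Weil module for $K$. Here $\omega$ is the Weil module of $SL_2(q^3)$ on the functions on $\FF_{q^3}$.

\emph{Suppose that $V$ is minimal.} Then $\omega\cong V_\psi^{YJ_{2,K}}$. Its delta functions span the eigenspaces $(1,\langle x\rangle,\langle x\rangle^\#,2N(x))$ of $Q^\nu$. The subgroup $J_{0,K}X_{-\alpha}$ of $K$ acts on them by the distinct characters $(-x^2,2N(x))$. So a $K$-submodule of $V$ yields a submodule of $\omega$ spanned by delta functions. By Fourier transform, this is $0$ or $\omega$.

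Thus if $V|_K$ were reducible, $K$ would be trivial on a nonzero submodule or quotient. As $V$ is self-dual, $K$ would fix a nonzero vector. By \eqref{same} this vector would be fixed by $Q$ and its opposite, which generate $G$. Hence $V|_K$ is irreducible.

\emph{Suppose that $V$ is non-minimal and $M$ is irreducible.} We have $k\le3f$.

\emph{Step 1.} The group $C=K\cap L_0$ is a Singer subgroup of $L_0=SL_3(q)$. It is central in the Levi complement to $R_K$, and the Weyl group of $K$ acts on it by $\pm1$. By Mackey's formula, $C$ acts semisimply on $V^{R_K}$ with at most $2k\le6f$ characters.

If a character of rank at least $3$ occurs, then every nondegenerate character of $J_2$ occurs in $V^{ZY}$. For $\langle x\rangle\ne0$ the subgroup $R_K$ is Lagrangian in $R$, and $C$ permutes these characters freely. So $V^{R_K}$ has a free $C$-summand, which is impossible. Thus \eqref{same} holds.

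The Brauer characters of $SL_3(q)$ show that on a nontrivial simple module, $C$ is either not semisimple or has at least $(q^2+q+1)/(3,q-1)-3>6f$ characters. So $L_0$ is trivial on $V^R$, and $V^{U_K}=V^U$.

\emph{Step 2. If $\chi\in\operatorname{Irr}(Q/Z)$ has rank $1$ or $2$, then the $p$-elements of its stabilizer in $L'$ fix $V_\chi$.}

For rank one, $V_\chi\cong W_\psi^{J_0}$ by \eqref{FJ}. Suppose that a short root subgroup of $L_0$ acts nontrivially there. Then a conjugate of $J_0$ has a character on $W_\psi$ with a zero diagonal entry and a nonzero entry in the same row. This has rank at least $2$, contradicting Step 1 and \eqref{FJ}. So $L_0$ and its normal closure $J_0L_0$ act trivially.

For rank two, write $Q/Z=(2\otimes5)\oplus4$ under $SL_2\times Sp_4$, with $A_0$ the first copy of $5$. Let $u$ be a nonsingular character of $A$ trivial on $Z$. The summand $4$ is Lagrangian for $u$. The unipotent radical of $N_\Sigma(Z)$ is the hyperplane $u^\perp$ in the second copy of $5$. If it acted nontrivially on $W_u$, a character $(u,u')$ of $2\otimes5$ would occur with $u'$ not proportional to $u$. Such a character has rank at least $3$. So $\Sigma$ is trivial on $W_u$.

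Therefore $\Spin_4^\pm(q)\le\Sigma$ fixes $V_{(u,0)}$. So does its normal closure $q^{1+4}{:}\Spin_4^\pm(q)$, which contains all the $p$-elements in question.

\emph{Step 3.} Let $a$ have rank $2$ and type $\pm$, and put $w_\pm=\dim V_{(0,a,0,0)}$. Write $V_{[a,c]}$ for the eigenspaces of $R/ZYJ_2=J_1\oplus J_0$. Then
\[
\bigoplus_tV_{(t,a,0,0)}=\bigoplus_cV_{[a,c]} .
\]
By Step 2, only $c\in\FF_qa$ contribute. So both sides have $q$ conjugate summands, and $\dim V_{[0,a]}=\dim V_{[a,0]}=w_\pm$. By Step 2 in rank one, $X_\alpha$ is trivial on $V_{[0,a]}$. Hence the character $a$ of $J_0$ has multiplicity $w_\pm$ in $V^Q$.

Let $w'$ be the multiplicity in $V^Q$ of a rank-one character of $J_0$. Let $\mu$ be that of a nontrivial character of $J_{0,K}$. Counting ternary forms gives
\begin{equation}\label{mu}
\mu\ge\tfrac12q(q+1)w_++\tfrac12q(q-1)w_-+w',\qquad w_++w_-\ge1 .
\end{equation}

\emph{Step 4. The case $V^U\ne0$.} By Lemma \ref{known}(iv), $V^U$ generates $V^Q$ as an $L_K$-module, so $\mu\le\dim V^U$. As $L_0$ fixes $V^U$, this space is simple over the algebra generated by $T$, $T_\alpha$, $T_{\alpha'}$. So its dimension is at most $6$, and \eqref{mu} gives $q=3$.

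Now the characters of $T$ have order at most $2$. So one of those on $V^U$ is trivial on the coroot of $\alpha'$. A $T_{\alpha'}$-eigenvector for it generates $V^U$, whence $\dim V^U\le3$. The simple $SL_2$ of $\alpha'$ does not fix $V^U$, since otherwise $G$ would. So $w'\ge1$ and $\mu\ge4$, a contradiction.

\emph{Step 5. The case $V^U=0$.} Each simple $K$-summand of $V$ contributes at most two cuspidal composition factors to $V^Q$. Thus $\mu\le2k\le6f$. By \eqref{mu}, $q=k=3$, and exactly one of $w_\pm$ is nonzero, with value $w\le2$.

By \eqref{FJ}, the nontrivial characters of $J_0$ on $W_\psi$ then form one square class of rank-one forms, each with multiplicity $w$. They restrict to $J_{0,K}$ as $sz^2$, with $s$ fixed and $z\in\FF_{27}^\times/\pm1$. Choose $h=\pm1$ with $-h$ a nonsquare in $\FF_{27}$. The equation $sz^2-x^2=h$ has $26$ or $28$ solutions, none with $z=0$. So $h$ has multiplicity $13w$ or $14w$ in $\omega\otimes W_\psi$.

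This multiplicity is the dimension of an eigenspace of $ZYJ_{2,K}J_{0,K}$. The eigenspace is stable under an element of $M\cap L_0$ that permutes the three $K$-summands cyclically. So its dimension is divisible by $3$, a contradiction.
\end{proof}

\begin{theor}\label{triality}
If $G=\tD(q)$, then no non-parabolic maximal subgroup $M\not\ge S$ of a group between $S$ and $\Aut(S)$ is irreducible.
\end{theor}

\begin{proof}
The group $\operatorname{Out}(S)$ is cyclic of order $3f$, and the subgroups $M$ are listed in \cite{K}. Lemma \ref{normal} removes the normalizers of a long root $SL_2(q)$ and of $(q^2\pm q+1)\circ SL_3^\pm(q)$. For $PGL_3^\pm(q)$ and for subfields of degree at least $5$, we have $|M|<d^2$.

A torus normalizer gives $\dim V\le72f$, so $q=2$ and $\dim V\in\{25,26,52\}$ \cite{At}. But then $M$ is a solvable $\{2,3,7\}$-group or lies in $13{:}12$, so it has no such degree.

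If $M$ normalizes $G_2(q)$, then $\dim V<q^8$. It is shown in \cite[\S3]{NT} that such a $V$ is invariant under the automorphism of order $3$ centralizing $G_2(q)$. This automorphism centralizes $M$, contradicting Schur's lemma.

Finally let $K=\tD(q_0)$ with $q=q_0^2$. If $L'$ is nontrivial on $W_\psi$, then
\[
\dim V\ge(q-1)q^4(q^3-1)/(2,q-1)>|M|^{1/2}.
\]
Otherwise take $\psi\ne1$ trivial on $Z\cap K$. Its stabilizer in $N_M(Z)$ acts on $V_\psi^{Q\cap K}$ through a cyclic group. Hence $\dim V\le(q-1)(q^4+q^2+1)<d$.
\end{proof}

\section{Restriction to parabolic subgroups}

\begin{lemma}\label{singular}
{\rm(i)} $V^{ZY}\ne0$. If $G\ne\tD(q)$, then planes have nonzero fixed vectors.

{\rm(ii)} If $G\ne\tD(q)$, then a singular or trivial character of $A$ occurs.

{\rm(iii)} Let $N_1\cong\FF_q^{10}$ be the radical of a point stabilizer in $\Spin_{12}^+(q)$. Any nonzero module for a subgroup $\wedge^2(\FF_q^6){:}SL_6(q)$ containing $N_1$ affords a singular or trivial character of $N_1$.
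\end{lemma}

\begin{proof}
(i) Let $G\ne\tD(q)$. Every character of a plane is trivial on a line, so $V^{ZY}\ne0$. A character of $J_2$ on $V^{ZY}$ defines a ternary quadratic form on the elements $vv^{\mathsf T}$, $v\in\FF_q^3$. A zero of this form gives a plane with a fixed vector.

For $\tD(q)$, a character of $Z$-fixed vectors shows that $V^Z\ne0$, because every character of $ZY$ is trivial on a long root subgroup. Take an occurring character of $Q/Z$. If it is trivial on $Y$, we are done. Otherwise its values on the other conjugates of $Y$ are given by a cubic polynomial $g$ on $\FF_{q^3}=\FF_q^3$, whose leading form is a nonzero multiple of the norm $N$. The number of zeros of $g$ is congruent to
\[
-\sum g^{q-1}=-\sum N^{q-1}\equiv1\pmod p .
\]
So the character is trivial on some line through $Z$.

(ii), (iii) The group $A$ is the radical of a point stabilizer in a subgroup $\Spin_{m+2}$. In both cases there is a totally singular $3$-space $\Pi$ of the natural module such that the plane $\wedge^2\Pi$ has fixed vectors. This follows from (i), resp. because an alternating form on $\FF_q^6$ has an isotropic $3$-space.

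On these fixed vectors, the radical of the stabilizer of $\Pi$ has a character, which is a linear map $\Pi\to\Pi^\perp/\Pi$. By the Chevalley--Warning theorem, some $x\ne0$ has singular or zero image. Every extension of the resulting character of $x\wedge\Pi^\perp$ to $x\wedge x^\perp$ is singular or trivial.
\end{proof}

\begin{theor}\label{para}
Let $M$ be an irreducible maximal subgroup that normalizes a proper parabolic subgroup. Then $G=E_6(q)$ and the parabolic subgroup has type $D_5$. Moreover, only characters of rank $2$ (non-pure spinors) of its radical occur.
\end{theor}

\begin{proof}
Let $N$ be the highest layer of the radical. The occurring characters of $N$ form one nontrivial $M$-orbit. So $V$ is not minimal, by Proposition \ref{minimal}. Lemma \ref{singular} excludes the cases where $N$ is $Z$, a line, a plane or $A$. This settles $\tD$, $F_4$ and $\tE$.

Suppose that $G$ is split and $N\le Q$ is a larger union of long root subgroups. Then $N/Z$ is spanned by at most $4$, $6$, $7$ of the $20$, $32$, $56$ roots of $Q/Z$, for $E_6$, $E_7$, $E_8$ respectively. Some occurring character of $Q/Z$ is supported on five roots. Average over the Weyl group of $L$, which is transitive on the roots of $Q/Z$. Since $5\cdot6<32$ and $5\cdot7<56$, some conjugate of $N/Z$ avoids all five roots. For $E_6$ the average overlap is at most $1$, but if $N/Z$ has four roots then some conjugate contains two of the five. The same conclusion follows. Thus $V^N\ne0$, a contradiction.

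The abelian radicals of $E_6$ and $E_7$ remain. They contain a conjugate of $A$, so a character of rank at least $2$ occurs. This gives the statement for $E_6$.

For $E_7$ we show that two different ranks occur. Write $N=Z\times\Lambda\times N_1$ and $Q/Z=\Lambda\oplus\Lambda'$, where $N_1=N\cap L'$ and $\Lambda$ is Lagrangian of dimension $16$. By Lemma \ref{singular}(iii) applied to $W_\psi$, a character $(\psi,0,c)$ occurs with $c$ singular or trivial. It has rank at most $2$.

Suppose that only rank $2$ occurs. Then $\Lambda'\times N_1$ has a character $(v,c)$ on $V^{Z\Lambda}$ with $c$ nonsingular. Let $\Gamma(v)\in\FF_q^{10}$ be the quadratic covariant of the spinor $v$; it vanishes exactly when $v$ is pure or zero.

For each singular $y\in\FF_q^{10}$, let $N_y$ be the $L'$-conjugate of $N$ attached to $y$. It meets $QN_1$ in $Z$, a $16$-space of $Q/Z$, and the root subgroup of $N_1$ given by $y$. Extend our character from this intersection to $N_y$. Every extension has cubic norm $\pm(\Gamma(v),y)\,c(y)$. As rank $3$ does not occur, this product vanishes for all singular $y$. So $\Gamma(v)=0$.

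Thus the character $\chi=(0,v)$ of $Q/Z$ has rank at most $1$. Its stabilizer contains $\wedge^2(\FF_q^6){:}SL_6(q)\ge N_1$. Lemma \ref{singular}(iii), applied to $V_\chi$, gives a character of $N$ of rank at most $1$, a contradiction.
\end{proof}

Let now $G=E_6(q)$. Let $P_1,P_6\ge B$ be the parabolic subgroups of type $D_5$, so that $P_1\cap P_6=P_*$. Let $N=O_p(P_1)$, and let $\varphi$ be the Brauer character of $V$. Write $\eta,\bar\eta$ for the cuspidal unipotent characters of $G$. Their degree is
\begin{equation}\label{degree}
q^3(q^8-1)(q^5-1)\cdot q^3(q^4-1)(q-1)\cdot\tfrac13q(q^2-1)^2 .
\end{equation}

\begin{theor}\label{E6}
Only characters of rank $2$ of $N$ occur in $V$ if and only if $\varphi$ is a constituent of the reduction of $\eta$ or $\bar\eta$. In that case $V|_{P_1'}$ is multiplicity-free and $N_{GL(V)}(G)\cap N_{GL(V)}(P_1)$ is irreducible.
\end{theor}

\begin{proof}
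Let $x$ be a long root element, and let $m_r$ be the multiplicity of a character of $N$ of rank $r$. There are $(q^8-1)(q^3+1)$ characters of rank one, and their values at $x\in N$ sum to $q^8-q^3-1$. Hence
\[
\varphi(1)+(q^8-1)\varphi(x)=q^8m_0+q^8(q^8-1)m_1 .
\]
So the condition on $N$ is equivalent to
\begin{equation}\label{ratio}
\varphi(x)/\varphi(1)=-1/(q^8-1).
\end{equation}
This is symmetric in $P_1$ and $P_6$. By the Appendix it holds for $\eta$ and $\bar\eta$, so their modular constituents satisfy the condition.

Assume \eqref{ratio}. A character of rank $2$ is trivial on exactly one $P_1$-conjugate of $A$. So $V|_{P_i}=\Ind_{P_*}^{P_i}V^A$ for $i=1,6$. The group $U_*/A$ is a sum of two orthogonal $8$-spaces, and the characters $\xi$ occurring in $V^A$ are nonsingular on both. Such characters form $(3,q-1)$ orbits under $L_*$, which diagonal automorphisms fuse. The stabilizer of $\xi$ is $G_2(q)\times Z(G)$. Let $\beta$ be the Brauer character of $G_2(q)$ on the sum of the $V_\xi$ over orbit representatives.

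We compute the trace on $V$ of the sum of all long root elements in $P_1\setminus N$. There are $q^4(q^5-1)(q^3+1)(q^8-1)/(q^2-1)$ of them. Those in $U_*$ are the $q^4$ lifts of each nonzero singular vector of one $8$-space. The values of $\xi$ on them sum to $-q^4(q^3+1)$. The others in $U_*G_2(q)$ are the $q^6$ conjugates under $U_*$ of each of the $q^6-1$ long root elements of $G_2(q)$. Therefore
\[
-\frac{q^4(q^5-1)(q^3+1)}{q^2-1}=-q^4(q^3+1)+q^6(q^6-1)\frac{\beta(x)}{\beta(1)} .
\]
So $\beta(x)/\beta(1)=-1/(q^2-1)$. In other words, a line of $G_2(q)$ has no fixed vectors.

For a constituent of $\beta$, it follows that only irreducible binary cubic forms occur as characters of the Heisenberg radical of $G_2(q)$. So its degree is a multiple of $q(q^2-1)^2/3$, and it has no nondegenerate character of a Sylow $p$-subgroup. In the Brauer character tables of $G_2(q)$, due to Hiss and Shamash (see \cite{HS} and the references in \cite{N}), the only such irreducible characters without line-fixed vectors are the reductions of the two complex conjugate cuspidal unipotent characters of degree $q(q^2-1)^2/3$. By \eqref{degree}, $\eta$ and $\bar\eta$ give exactly these two characters on each $V_\xi$.

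Let $\tilde\varphi$ be the sum of the $(3,q-1)$ diagonal conjugates of $\varphi$. We have found integers $a,b\ge0$ such that $\tilde\varphi=a\eta+b\bar\eta$ on unipotent elements. By the Appendix, $\tilde\varphi$ is not orthogonal to the Green functions of the tori of orders $\Phi_9(q)$ and $\Phi_3(q)\Phi_{12}(q)$. The dual tori have only the identity class in common. So by \cite{BM}, $\varphi$ lies in a unipotent block. In particular $Z(G)$ acts trivially.

Put $\Delta=\tilde\varphi-a\eta-b\bar\eta$ on $\ell'$-elements, and $\Delta=0$ elsewhere. It lies in the span of the unipotent blocks and vanishes on $P_1$ and $P_6$. We show that $\Delta(su)=0$ for every $\ell'$-element with Jordan decomposition $su$.

Let $\mathbf C$ be the centralizer of $s$ in the algebraic group, and let $\mathbf L$ be the smallest Levi subgroup containing it. We use the character formula for Lusztig restriction \cite{GM}. It gives $\Delta(su)={}^*\!R_{\mathbf L}\Delta(su)$, and ${}^*\!R_{\mathbf L}\Delta$ is invariant under translation by $\ell'$-elements of $Z(\mathbf L)(q)$. It also shows that ${}^*\!R_{\mathbf L}\Delta$ vanishes on unipotent elements. This settles the case $\mathbf C=\mathbf L$. The remaining types of $\mathbf C$ are $A_1^4$, $A_3A_1^2$, $A_5A_1$ and $A_2^3$.
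\begin{itemize}
\item If $\mathbf L$ has type $D_5$, $D_4$ or ${}^2\!D_4$, then $su$ is conjugate into $P_1$ or $P_6$.
\item If $\mathbf L$ has type $\tD$, or $\mathbf C$ has type $A_5A_1$, then $s$ is an involution $s_0$ times an element of $Z(\mathbf L)(q)$. Every element with semisimple part $s_0$ is conjugate into $B$. So the character formula again gives $0$.
\item If $\mathbf C$ has type $A_2^3$, the fixed space of $s$ on the $27$-dimensional module is a simple $\mathbf C$-module of dimension $9$, defined over $\FF_q$. The element $u$ fixes a rational highest weight vector in it. So $su$ is conjugate into $P_1$ or $P_6$.
\end{itemize}
Thus $\Delta=0$, and $\varphi$ is a constituent of the reduction of $\eta$ or $\bar\eta$.

Each nonzero $V_\xi$ is now a simple $G_2(q)$-module. The group $P_1'$ has $q-1$ orbits on the $P_1$-conjugates of the characters $\xi$. So $V|_{P_1'}$ is a sum of at most $q-1$ non-isomorphic simple modules. If $V$ is invariant under diagonal automorphisms, the normalizer of $P_1$ is transitive on them. Otherwise its three conjugates share the three $L_*$-orbits of characters $\xi$, and $P_1$ is already transitive.
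\end{proof}

\medskip
{\bf Proof of Theorem \ref{main}.} The subgroups in (i) and (ii) are irreducible by Theorems \ref{F4} and \ref{E6}. The last sentence of the theorem also follows from Theorem \ref{E6} and its proof.

Conversely, let $H$ be irreducible, with image $\bar H$ in $\Aut(S)$. Choose a maximal subgroup $M\ge\bar H$ of $S\bar H$. It is irreducible and does not contain $S$. Theorems \ref{triality} and \ref{para} show that $G\ne\tD(q)$. For the other groups, Theorems \ref{reduction}, \ref{Etype}, \ref{F4}, \ref{para} and \ref{E6} leave two cases.

In the first, $G=F_4(q)$, $V$ is minimal, and $H$ normalizes $K=\tD(q)$. Since $V|_K$ is irreducible, the theorem for $\tD(q)$ gives $K\le H$. This is (i).

In the second, $G=E_6(q)$, $V$ is as in (ii), and $H$ normalizes $P_1$. Then $H$ is transitive on the characters of $N$ of rank $2$. Hence it is transitive on the singular points of the natural module of $\Omega_{10}^+(q)$. By \cite{LPS}, no core-free subgroup of an almost simple group with socle $P\Omega_{10}^+(q)$ has this property. So $H$ covers $P_1'/N$, and $\bar H\cap N$ is $1$ or $N$. The former would give $|\bar H|<3fq^{46}<(\eta(1)/3)^2\le(\dim V)^2$. Therefore $P_1'\unlhd H$, and (ii) follows by Clifford theory. \hfill$\Box$

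\section*{Appendix. A character value of $E_6(q)$}

Let $x$ be a long root element. Write $\Phi_i$ for the $i$th cyclotomic polynomial evaluated at $q$. Then $|x^G|=(q^8-1)(q^8+q^4+1)\Phi_9$. The Green functions of $E_6(q)$ \cite{CH} satisfy $|Q_w(1)|=|G|_{p'}/|T_w|$ and
\[
|x^G|\,Q_w(x)/Q_w(1)=q^{11}\operatorname{tr}(w)-(q^4+1)\Phi_9 ,
\]
where the trace is taken on the reflection representation.

The characteristic function of $x^G$ is uniform \cite{GM}. So $\eta(x)=\sum c_wQ_w(x)$, summed over the classes of the Weyl group, with $c_w=\langle\eta,R_w\rangle/|C(w)|$. Lusztig's Fourier matrix gives the following nonzero terms, and in each of them $Q_w(1)>0$.
\[
\begin{array}{c|cccc}
|T_w|&\Phi_3\Phi_{12}&\Phi_9&\Phi_3\Phi_6^2&\Phi_3^3\\\hline
c_w&1/12&-1/9&1/24&-1/72\\
\operatorname{tr}(w)&-1&0&1&-3
\end{array}
\]
Adding fractions gives
\[
\sum\frac{c_w}{|T_w|}=\frac{q^7}{3\Phi_3^3\Phi_6^2\Phi_9\Phi_{12}},\qquad
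\sum\frac{c_w\operatorname{tr}(w)}{|T_w|}=\frac{-q^4}{3\Phi_3^3\Phi_6^2\Phi_{12}} .
\]
Hence $|x^G|\,\eta(x)/\eta(1)=-(q^8+q^4+1)\Phi_9$, which is \eqref{ratio}.

\end{document}
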